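\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\V}{\mathsf{V}}
\newcommand{\h}{\mathsf{H}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bv}{\mathsf{B}(\V)}
\newcommand{\glv}{\mathsf{GL}(\V)}
\newcommand{\Str}{\mathtt{Str}(\V)}
\newcommand{\str}{\mathtt{str}(\V)}
\newcommand{\Aut}{\mathtt{Aut}(\V)}
\newcommand{\der}{\mathtt{Der}(\V)}
\newcommand{\GO}{\mathsf{G}(\Omega)}
\DeclareMathOperator{\lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{teo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
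\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{ejem}[teo]{Example}

\begin{document}

\title[The exponential chart of the structure group]{On the exponential chart and the components of the structure group of a JB-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\V$ be a unital JB-algebra. Larotonda and Luna proved that the structure group $\Str$, the group $\GO$ of the positive cone and the automorphism group $\Aut$ are embedded Banach-Lie subgroups of $\glv$, with exponential charts of radius $\pi/3$ for the first two and $\pi/2$ for the third. We show that the optimal radii are $\pi/2$ for $\Str$ and $4\pi/(3\sqrt3)$ for $\GO$ and $\Aut$. This follows from a gap theorem: whenever the principal logarithm of $g\in\GO$ is defined, it either belongs to the Lie algebra or lies at distance at least $4\pi/(3\sqrt3)$ from it. We also find the optimal spectral sectors, and we prove the sharp inequality $\|g-h\|\ge\|g^{-1}\|^{-1}+\|h^{-1}\|^{-1}$ for $g,h$ in different components of $\Str$. For every JBW-algebra we compute the three radii exactly.
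\end{abstract}

\maketitle

\setlength{\parindent}{0cm}

\tableofcontents

\section{Introduction}

A closed subgroup $G$ of the group $\glv$ of invertible operators on a Banach space need not be a Lie subgroup. It is one when
\begin{equation}\label{chart}
\exp(B_r\cap\lie(G))=\exp(B_r)\cap G,\qquad B_r=\{X\in\bv:\|X\|<r\},
\end{equation}
for some small $r>0$. Harris and Kaup \cite{hk} established this for algebraic groups, with a radius that depends on the degree of the equations. For a unital JB-algebra $\V$ with positive cone $\Omega$, Larotonda and Luna \cite{ll} used the algebraic subgroup theorem to show that $\Aut\subset\GO\subset\Str$ are embedded Banach-Lie subgroups of $\glv$, with $r=\pi/3$ for the structure group $\Str$ (hence for $\GO$) and $r=\pi/2$ for $\Aut$. They also described the components of $\Str$ in terms of central projections and components of $\Aut$. For automorphisms more is known. Zeller-Meier \cite{zm} proved that an automorphism of a Banach algebra with spectrum in the sector $|\arg\lambda|<2\pi/3$ is the exponential of a derivation; associativity is not needed for this, so one can take $r=2\pi/3$ for $\Aut$. Kadison and Ringrose \cite{kr} proved that a $*$-automorphism of a $C^*$-algebra at distance less than $2$ from the identity lies in the identity component. See Upmeier \cite{up} for earlier work on the group $\Aut$.

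\smallskip

Here we determine the best constants for the three groups. Put
$$
\rho=\frac{4\pi}{3\sqrt3}=2.418\ldots
$$
In the following table, the last column is the largest $\theta$ such that, for every $\V$, each $g\in G$ with spectrum in the sector $|\arg\lambda|<\theta$ has its principal logarithm in $\lie(G)$.
$$
\begin{array}{c|c|c|c}
G&\text{radius in \cite{ll}}&\text{optimal radius}&\text{optimal angle}\\ \hline
\Str&\pi/3&\pi/2&\pi/2\\
\GO&\pi/3&\rho&2\pi/3\\
\Aut&\pi/2&\rho&2\pi/3\ \text{ (from \cite{zm})}
\end{array}
$$
The value $\pi/2$ occurs exactly when $\V$ has two isomorphic direct summands; for all other algebras the bounds for $\GO$ hold for $\Str$ as well. Since $\rho>2\pi/3$, the optimal radius cannot be obtained from the spectrum alone. We deduce it from a statement valid on the whole domain of the principal logarithm: for $g\in\GO$, the distance from $\log g$ to the Lie algebra is either $0$ or at least $\rho$. The same analysis shows that
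$$
\|g-h\|\ge\|g^{-1}\|^{-1}+\|h^{-1}\|^{-1}
$$
whenever $g,h$ lie in different components of $\Str$, and equality is attained between any two components. This extends the Kadison-Ringrose theorem to the structure group, whose elements need not be isometries.

\smallskip

The plan is the following. In Section \ref{s2} we fix the notation and prove the estimates for factors of type I. The constant $\rho$ comes from an extremal problem for a cubic form in the algebras of rank three, and the other factors are reduced to these. Section \ref{s3} contains the main results. An element of $\Str$ permutes the type I factors of the bidual of $\V$; we estimate the contribution of each cycle, and we obtain the gap theorem (Theorem \ref{gap}), the charts (Theorem \ref{charts}) and the separation of the components (Theorem \ref{comp}). In Section \ref{s4} we show that the constants are optimal, and we compute the radii for all JBW-algebras, in particular for the self-adjoint operators on a Hilbert space.

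\section{Logarithms, factors and the spectrum}\label{s2}

In this section we attach three numbers to an element of the structure group, and we estimate them when the algebra is a factor of type I (Theorem \ref{factor}). Our references are \cite{as,hos} for JB- and JBW-algebras and \cite{fk} for the finite dimensional theory. The spectrum of a real operator is by definition that of its complexification.

\subsection{The groups and the principal logarithm}

Let $\V$ be a unital JB-algebra and $\Omega$ its open cone of positive invertible elements. We write $L_xy=x\circ y$ and $\U_x=2L_x^2-L_{x^2}$. The group $\Str$ consists of those $g\in\glv$ for which there is $g^*\in\glv$ with $\U_{gx}=g\U_xg^*$ for all $x$, and $\GO=\{g\in\glv:g(\Omega)=\Omega\}$.

\begin{rem}[The groups and their Lie algebras]\label{known}
We use the following results from \cite[Section 3]{ll}.
\begin{enumerate}
\item The elements of $\Str$ are the products $g=S_p\U_vk$, where $p$ is a central projection, $S_p=L_{2p-1}$, $v\in\Omega$ and $k\in\Aut$. Such a product is in $\GO$ if and only if $p=1$, and then $v^2=g(1)$. Automorphisms are isometries.
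\item An operator $X$ satisfies $e^{\R X}\subset\Str$ if and only if $e^{\R X}\subset\GO$. These operators form the closed subspace $\str=\{L_x:x\in\V\}\oplus\der$, and $\lie(\Aut)=\der=\{D\in\str:D1=0\}$.
\end{enumerate}
\end{rem}

\begin{defi}[Admissible and defective elements]
We call $g\in\glv$ \textit{admissible} if $\sigma(g)\cap(-\infty,0]=\emptyset$. Its principal logarithm $\log g$ is then the unique $X\in\bv$ with $e^X=g$ and $\sigma(X)\subset\{|\im z|<\pi\}$, and it depends continuously on $g$. For admissible $g\in\Str$ let
$$
\delta(g)=\dist(\log g,\str),\qquad \theta(g)=\max\{|\arg\lambda|:\lambda\in\sigma(g)\}.
$$
We call $g\in\Str$ \textit{defective} if it is admissible and $\log g\notin\str$. If $\V$ is a JBW-algebra with minimal projections and $g\in\Str$, we also put
$$
\nu(g)=\inf\{\|\U_p\,g(p)\|:\ p\text{ a minimal projection of }\V\}.
$$
\end{defi}

\begin{rem}[Spin factors]\label{spin}
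A spin factor $\V=\R\oplus\h$ carries the Lorentz form $[s+x,t+y]=st-\langle x,y\rangle$, and $\{a:[a,a]>0\}=\Omega\cup-\Omega$. Automorphisms preserve this form and $\U_v$ multiplies it by $[v,v]^2$. Thus each $g\in\GO$ is $r\Lambda$, with $r>0$ and $\Lambda^\sharp=\Lambda^{-1}$, where $\sharp$ is the adjoint for the form. If $g$ is admissible, then $(\log\Lambda)^\sharp=\log(\Lambda^{-1})=-\log\Lambda$. Hence $e^{t\log\Lambda}$ preserves the form, and by continuity in $t$ it preserves $\Omega$. So $\GO$ has no defective elements. The same is true for $\V=\R$.
\end{rem}

\subsection{Algebras of rank three}

In this subsection $\V=H_3(\A)$ is the algebra of Hermitian $3\times3$ matrices over $\A=\R,\C,\mathbb H$ or $\mathbb O$.

\begin{rem}[Trace and determinant]\label{notation}
Let $(x|y)=\tr(x\circ y)$, and let $T^t$ be the transpose of $T\in\bv$ for this inner product. Both $\GO$ and $\str$ are stable under transposition, the operators $L_v,\U_v$ are symmetric, and automorphisms are orthogonal. The norm dual to the JB-norm is $\|x\|_1$, the sum of the absolute values of the eigenvalues of $x$.

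The determinant $N$ is invariant under automorphisms, and $N(\U_vx)=N(v)^2N(x)$. The adjugate $b^\#$ is the gradient of $N$ at $b$, so $(a|b^\#)$ is unchanged when a linear map preserving $N$ is applied to $a$ and $b$. If $p$ is a minimal projection, $(p|b^\#)$ is the product of the two eigenvalues of $\U_{1-p}b$ in the rank two algebra $\U_{1-p}\V$, as one sees by taking $p=E_{11}$. Therefore
\begin{equation}\label{amgm}
\|\U_{1-p}b\|_1\ge2\,|(p|b^\#)|^{1/2}.
\end{equation}
Also $\U_px=(x|p)p$, so for $g\in\GO$ we have $\nu(g)=\min_p\,(gp|p)$.
\end{rem}

\begin{defi}[Tangent vectors]\label{tangent}
Let $\mathcal R$ be the set of positive multiples of minimal projections. These are the nonzero points of the extreme rays of $\overline\Omega$, so $\GO$ preserves $\mathcal R$. For $q\in\mathcal R$, let $T_q$ be the set of velocities $c'(0)$ of differentiable curves $c:\R\to\overline\Omega$ with $c(0)=q$.
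\end{defi}

Clearly $Dq\in T_q$ for $D\in\str$, and $gT_q=T_{gq}$ for $g\in\GO$. If $p$ is a minimal projection then $\U_{1-p}T_p=0$, because the positive curve $\U_{1-p}c(u)$ vanishes at $u=0$. The resulting identity $\U_{1-p}Dp=0$ is Connes' condition for order derivations \cite{connes}. We will measure by how much a logarithm violates it, starting with automorphisms.

\begin{lema}\label{auto}
Let $k\in\Aut$ be defective and let $Y=\log k$.
\begin{enumerate}
\item We have $\theta(k)\ge2\pi/3$ and $\nu(k)=0$.
\item For each $e\in\Omega$ with $N(e)=1$ there are $q\in\mathcal R$ and $b\in\V$ such that
$$
(e|q)=1,\qquad Yq-b\in T_q,\qquad |(q|b^\#)|\ge 4\pi^2/27.
$$
\end{enumerate}
\end{lema}

\begin{proof}
We are free to conjugate $k$ in $\Aut$.

\smallskip

\textit{The real case.} We may assume that $k$ is induced by the rotation of angle $\alpha\in[0,\pi]$ about the first axis. For $\xi=(t,z)\in\R\times\C=\R^3$ let $q(t,z)=\xi\xi^t$. We use the linear coordinates $\V\simeq\R\times\C\times\R\times\C$ in which
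$$
q(t,z)=(t^2,\,tz,\,|z|^2,\,z^2).
$$
Thus $(0,0,0,w)$ is a matrix supported in the lower $2\times2$ block, where it has eigenvalues $\pm|w|/2$. The map $k$ multiplies the coordinates by $1,e^{i\alpha},1,e^{2i\alpha}$. Admissibility excludes $\alpha=\pi/2$ and $\alpha=\pi$, and for $\alpha<\pi/2$ the operator $Y$ is a derivation. Hence $\pi/2<\alpha<\pi$, and $Y$ multiplies the coordinates by $0,i\alpha,0,i(2\alpha-2\pi)$. So $\theta(k)=\max\{\alpha,2\pi-2\alpha\}\ge2\pi/3$. For $q=q(t,z)$ we have $(kq|q)=(t^2+|z|^2\cos\alpha)^2$, which vanishes for some $(t,z)\neq0$. This proves (1).

Subtracting from $Yq$ the velocity of $u\mapsto q(t,e^{iu\alpha}z)$ leaves $b=(0,0,0,-2\pi iz^2)$. Then $b^\#=-\pi^2|z|^4E_{11}$ and $|(q|b^\#)|=\pi^2t^2|z|^4$. Completing squares,
$$
(e|q(t,z))=d\,t^2+Q(z-tz_0),
$$
where $Q$ is a positive definite real quadratic form on $\C$ and $d\det Q=N(e)=1$. Let $d'=(\det Q)^{1/2}$, and choose $|v|=1$ with $Q(v)\le d'$. Take
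$$
t=(3d)^{-1/2},\qquad z=tz_0\pm\Big(\frac{2}{3d'}\Big)^{1/2}v,
$$
with a sign for which $|z|^2\ge2/(3d')$. Then $(e|q)\le1$ and $\pi^2t^2|z|^4\ge4\pi^2/27$. Dividing $q$ and $b$ by $(e|q)$ gives (2).

\smallskip

\textit{The other cases.} Now $k$ is conjugate to an automorphism that fixes the diagonal matrices. For $\A=\C$, the automorphisms induced by antiunitaries have determinant $-1$ and are not admissible. So for $\A=\C,\mathbb H$ it suffices to diagonalize the unitary matrix that induces $k$. For $\A=\mathbb O$, the group $\Aut=F_4$ is compact and connected of rank four, and the subgroup $\mathrm{Spin}(8)$ fixing the diagonal contains a maximal torus \cite[Section 2]{yok}.

So assume that $k$ fixes the diagonal. It acts on the entries $(2,1)$, $(3,1)$, $(2,3)$ by orthogonal maps $k_1,k_2,k_3$ of $\A$. Writing $m(x,y)=x\bar y$, we have
$$
k_3m(x,y)=m(k_1x,k_2y).
$$
The operator $Y$ vanishes on the diagonal and acts on those entries by the skew-symmetric maps $Y_j=\log k_j$. The elements of $\mathcal R$ are the matrices
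$$
q(t,x,y)=\begin{pmatrix}t^2&t\bar x&t\bar y\\ tx&|x|^2&x\bar y\\ ty&y\bar x&|y|^2\end{pmatrix},\qquad 0\ne(t,x,y)\in\R\times\A\times\A.
$$
Let $q=q(t,x,y)$. Subtracting from $Yq$ the velocity of $u\mapsto q(t,e^{uY_1}x,e^{uY_2}y)$ leaves the Hermitian matrix $b$ whose $(2,3)$ entry is
$$
\beta(x,y)=Y_3m(x,y)-m(Y_1x,y)-m(x,Y_2y),
$$
and which vanishes outside the entries $(2,3)$ and $(3,2)$. Thus $b^\#=-|\beta(x,y)|^2E_{11}$ and
\begin{equation}\label{cubic}
|(q|b^\#)|=t^2|\beta(x,y)|^2.
\end{equation}
If $\beta$ were zero, we would have $e^{uY}q(t,x,y)=q(t,e^{uY_1}x,e^{uY_2}y)$ for all $u\in\R$. Then $e^{uY}$ would preserve $\mathcal R$, hence the cone, and $Y$ would be in $\str$. So $\beta\ne0$.

\smallskip

We claim that there are unit vectors $x_1,y_1\in\A$ with $|\beta(x_1,y_1)|=2\pi$. Extend $m$ and $\beta$ bilinearly to the complexification of the real space $\A$. Choose eigenvectors $Y_1x_+=i\alpha_1x_+$ and $Y_2y_+=i\alpha_2y_+$ with $\beta(x_+,y_+)\neq0$. Then $m(x_+,y_+)$ is an eigenvector of $k_3$ with eigenvalue $e^{i(\alpha_1+\alpha_2)}$, on which $Y_3$ does not act as $i(\alpha_1+\alpha_2)$. So $|\alpha_1+\alpha_2|>\pi$. Taking complex conjugates if necessary,
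$$
0<\alpha_1,\alpha_2<\pi<\alpha_1+\alpha_2 .
$$
Since $\alpha_1\ne0$, we can normalize $x_+=x_1+ix_2$ with $x_1,x_2$ orthonormal; let $x_-=x_1-ix_2$. The identity $|m(x,y)|=|x||y|$ shows that the maps $m_j=m(x_j,\cdot)$ are orthogonal and that $I=m_1^tm_2$ is skew-symmetric, so $I^2=-1$. The operator $I$ does not change when $(x_1,x_2)$ is rotated in its plane. Hence
$$
k_2Ik_2^{-1}=m(k_1x_1,\cdot)^t\,m(k_1x_2,\cdot)=I,
$$
and $I$ commutes with $Y_2$. As $m(x_\pm,\cdot)=m_1(1\pm iI)$, the vector $(1+iI)y_+$ is nonzero. We replace $y_+$ by a multiple of it, of the form $y_1+iy_2$ with $y_1,y_2$ orthonormal. Then $Iy_+=-iy_+$, so $m(x_+,y_+)=2m_1y_+$ and $m(x_-,y_+)=0$. Therefore
$$
\beta(x_+,y_+)=-4\pi i\,m_1y_+,\qquad \beta(x_-,y_+)=0.
$$
Adding and taking real parts gives $\beta(x_1,y_1)=2\pi m_1y_2$, which proves the claim.

\smallskip

The numbers $\alpha_1$, $\alpha_2$ and $2\pi-\alpha_1-\alpha_2$ lie in $(0,\pi)$, add up to $2\pi$, and are arguments of eigenvalues of $k$. So $\theta(k)\ge2\pi/3$, and $0$ is in the convex hull of $1,e^{i\alpha_1},e^{-i\alpha_2}$. Since $k_3m_1y_+=e^{i(\alpha_1+\alpha_2)}m_1y_+$, for $q=q(t,rx_1,sy_1)$ with $t,r,s\in\R$ we get
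\begin{align*}
(kq|q)&=t^4+r^4+s^4+2t^2r^2\cos\alpha_1+2t^2s^2\cos\alpha_2+2r^2s^2\cos(\alpha_1+\alpha_2)\\
&=|t^2+r^2e^{i\alpha_1}+s^2e^{-i\alpha_2}|^2.
\end{align*}
This vanishes for some $(t,r,s)\ne0$, and (1) follows.

\smallskip

For (2) we complete squares, first in $y$ and then in $x$:
\begin{align*}
(e|q(t,x,y))&=e_{11}t^2+e_{22}|x|^2+e_{33}|y|^2+2t\langle e_{21},x\rangle+2\langle te_{31}+\bar e_{23}x,y\rangle\\
&=d_1t^2+d_2|x-tx_0|^2+d_3|y-\ell(t,x)|^2.
\end{align*}
Here $\ell(t,x)=-(te_{31}+\bar e_{23}x)/e_{33}$ and
\begin{align*}
d_3&=e_{33}, & d_2&=e_{22}-|e_{23}|^2/e_{33},\\
x_0&=-(e_{21}-e_{23}e_{31}/e_{33})/d_2, & d_1&=e_{11}-|e_{31}|^2/e_{33}-d_2|x_0|^2.
\end{align*}
The $d_j$ are positive because $e\in\Omega$, and expanding their product gives $d_1d_2d_3=N(e)=1$. For signs $\sigma,\tau=\pm1$ let
$$
t=\frac1{\sqrt{3d_1}},\qquad x^{\sigma}=tx_0+\frac{\sigma x_1}{\sqrt{3d_2}},\qquad y^{\sigma,\tau}=\ell(t,x^\sigma)+\frac{\tau y_1}{\sqrt{3d_3}}.
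$$
The four matrices $q=q(t,x^\sigma,y^{\sigma,\tau})$ satisfy $(e|q)=1$, and by bilinearity
$$
\frac14\sum_{\sigma,\tau}\sigma\tau\,\beta(x^\sigma,y^{\sigma,\tau})=\frac{\beta(x_1,y_1)}{3\sqrt{d_2d_3}}.
$$
So for one of them \eqref{cubic} is at least $4\pi^2/(27d_1d_2d_3)=4\pi^2/27$.
\end{proof}

Because $e$ is arbitrary in the lemma, we can pass from automorphisms to all of $\GO$.

\begin{prop}\label{three}
If $g\in\GO$ is defective, then $\delta(g)\ge\rho$ and $\theta(g)\ge2\pi/3$.
\end{prop}

\begin{proof}
The transpose $g^t$ is also defective. Since $\Str$ is a real algebraic subgroup of $\glv$, it contains the commuting elliptic, hyperbolic and unipotent parts of $g^t$ \cite[Section 4.3]{morris}. It also contains all real powers of the last two, because an exponential polynomial with real exponents that vanishes on $\mathbb Z$ is zero. Thus $g^t=he^{D_0}$, where $D_0\in\str$ has real spectrum and commutes with $h\in\GO$, and $h$ is semisimple with eigenvalues $\lambda/|\lambda|$, $\lambda\in\sigma(g)$. It follows that $\log g^t=\log h+D_0$, that $h$ is defective, and that $\theta(h)=\theta(g)$.

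The powers of $h$ have compact closure in $\GO$. Averaging the orbit of $1$ over this compact group gives a point $e\in\Omega$ fixed by $h$, which we scale so that $N(e)=1$. The operator $s=\U_{e^{1/2}}$ is symmetric, preserves $N$ and sends $1$ to $e$. So $k=s^{-1}hs$ is a defective automorphism, and $\theta(g)=\theta(k)\ge2\pi/3$.

Take $q,b$ from Lemma \ref{auto}, and let $p=sq$ and $b'=sb$. Then $p\in\mathcal R$ and $\tr p=(e|q)=1$, so $p$ is a minimal projection. Moreover $(\log h)p-b'\in T_p$ and $(p|b'^{\#})=(q|b^\#)$. The operator $\U_{1-p}$ annihilates $T_p$ and is a contraction for $\|\cdot\|_1$. Hence for every $D\in\str$, by duality and \eqref{amgm},
$$
\|\log g-D\|\ge\|\U_{1-p}(\log h+D_0-D^t)p\|_1=\|\U_{1-p}b'\|_1\ge2\Big(\frac{4\pi^2}{27}\Big)^{1/2}=\rho.\qedhere
$$
\end{proof}

The second part of the next lemma is a Jordan version of the fact that a complex matrix whose numerical range omits $0$ is congruent to a unitary matrix; see \cite{dj}.

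\begin{lema}\label{accretive}
Let $g\in\GO$ with $\nu(g)>0$. Then $g$ is admissible, and $g=\U_vk\U_v$ for some $v\in\Omega$ and $k\in\Aut$.
\end{lema}

\begin{proof}
Suppose that $gx=-\lambda x$ with $\lambda>0$ and $0\ne x\in\V$. Elements of $\GO$ preserve the numbers of positive and of negative eigenvalues. Indeed, automorphisms do so, and the path $\U_{v^u}x$ has constant rank. So $x$ has exactly one positive and one negative eigenvalue. Let $c$ be its support. Then $W=\U_c\V=\U_x\V$ is a spin factor, and $gW=\U_{gx}\V=W$. By Remark \ref{spin}, $g$ multiplies the Lorentz form of $W$ by a positive number.

The minimal projections of $W$ form a sphere, on which $p\mapsto c-p$ is the antipodal map. The affine function $p\mapsto[p,x]$ takes both signs on it, so it cuts the sphere into two closed caps. Since $[gp,x]$ is a negative multiple of $[p,x]$, the map $\hat g(p)=gp/\tr(gp)$ sends each cap into the other. The antipodal map sends the smaller cap into the larger one. Thus $p\mapsto c-\hat g(p)$ maps the larger cap into itself, and by Brouwer's theorem it has a fixed point $p$. Then $(gp|p)=0$, a contradiction. So $g$ is admissible.

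\smallskip

The condition $\nu(g)>0$ says that $(gq|q)>0$ on $\mathcal R$, so it is preserved by $g\mapsto\U_vg\U_v$. The spectral decomposition gives $(gx|x)\ge\nu(g)(x|x)$ for $x\in\overline\Omega$. Hence $(gx|x)$ attains a minimum on $\{x\in\Omega:N(x)=1\}$, say at $w$. Replacing $g$ by $\U_{w^{1/2}}g\U_{w^{1/2}}$, we may assume that $w=1$. By Lagrange's condition $g1+g^t1$ is a positive multiple of $1$, and after scaling we may assume that $g1+g^t1=2$.

Write $g=\U_{a^{1/2}}k$ with $a=g1$. Then $k^{-1}a=g^t1=2-a$. If $a\ne1$, choose a minimal projection $p$ with $a\circ p=\lambda p$ and $\lambda\ne1$, and let $p'=k^{-1}p$. Then $a\circ p'=(2-\lambda)p'$, so $(p|p')=0$ because $L_a$ is symmetric. But $gp'=\lambda p$, so $(gp'|p')=0$, which is impossible. Hence $a=1$ and $g=k$.
\end{proof}

\begin{coro}\label{threenu}
If $g\in\GO$ is defective, then $\nu(g)=0$.
\end{coro}

\begin{proof}
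Suppose that $\nu(g)>0$, write $g=\U_vk\U_v$, and let $g_u=\U_{v^u}k\U_{v^u}$ for $u\in[0,1]$. Each $g_u$ has $\nu(g_u)>0$, so it is admissible. By Lemma \ref{auto}(1), $\delta(g_0)=0$. The function $u\mapsto\delta(g_u)$ is continuous and omits $(0,\rho)$ by Proposition \ref{three}. Hence $\delta(g)=0$.
\end{proof}

\subsection{Factors of type I}

\begin{rem}[Classification]\label{class}
A JBW-factor of type I is $\R$, a spin factor, $H_3(\mathbb O)$, or $\B(\h)_{sa}$ for a Hilbert space $\h$ of dimension at least $3$ over $\F=\R,\C$ or $\mathbb H$ \cite[Chapter 3]{as}. In the last case, by Wigner's theorem, every automorphism is induced by an $\F$-linear unitary or, if $\F=\C$, possibly by an antiunitary (see \cite{rw}, and recall that the automorphisms of $\mathbb H$ are inner). So every $g\in\GO$ has the form $g(A)=fAf^\dagger$, with $f$ invertible and linear or antilinear, and $\dagger$ the Hilbert space adjoint. We write $g=f\cdot f^\dagger$.

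For linear $Z$, the operator $D_Z(A)=ZA+AZ^\dagger$ is in $\str$, since $e^{D_Z}=e^Z\cdot(e^Z)^\dagger$. In finite dimension these operators exhaust $\str$. When $\F=\C$, the symbol $\sigma(f)$ denotes the usual complex spectrum. When $\F=\mathbb H$, a complex number $\lambda$ is an eigenvalue of $f$ if $f\xi=\xi\lambda$ for some $\xi\neq0$.
\end{rem}

\begin{rem}[Spectrum of $D_Z$]\label{rosen}
If $\sigma(Z_j)\subset\{|\im z|\le a_j\}$ for $j=1,2$, then $A\mapsto Z_1A+AZ_2^\dagger$ has its spectrum in $\{|\im z|\le a_1+a_2\}$, being a sum of two commuting operators \cite{ros}. The same holds on any closed invariant subspace, since the spectrum of a restriction lies in the convex hull of the spectrum. In particular, if $\sigma(f)\subset\{\re z>0\}$, then $\log(f\cdot f^\dagger)=D_{\log f}\in\str$.

Conversely, suppose that $3\le\dim\h<\infty$, that $f$ is linear, and that $f\cdot f^\dagger$ is admissible and not defective. Its logarithm is some $D_Z$, and $e^Z=\zeta f$ for a scalar $\zeta$ of modulus one in the centre of $\F$. Let $z_j$ be the eigenvalues of $Z$, taken with $\im z_j\ge0$ if $\F=\mathbb H$. A triangular form of $Z$ shows that $\sigma(D_Z)$ contains the numbers $2z_j$ if $\F=\R$, the numbers $z_j+\bar z_l$ if $\F=\C$, and the numbers $z_j+z_l$ with $j\ne l$ if $\F=\mathbb H$. Their imaginary parts lie in $(-\pi,\pi)$. Therefore:
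\begin{enumerate}
\item[($\R$)] $\sigma(f)$ lies in $\{\re z>0\}$ or in $\{\re z<0\}$;
\item[($\C$)] $0$ is not in the convex hull of $\sigma(f)$;
\item[($\mathbb H$)] if $\varphi_j\in[0,\pi]$ are the arguments of the eigenvalues of $f$, with their quaternionic multiplicities, then the sums $\varphi_j+\varphi_l$, $j\ne l$, are all smaller than $\pi$ or all larger than $\pi$.
\end{enumerate}
\end{rem}

\begin{defi}[Local models]
An operator $f_0$ on a finite dimensional Hilbert space $E$ over $\F$ is a \textit{local model} of $f$ if there are linear isometries $\iota_n:E\to\h$ with $\|f\iota_n-\iota_nf_0\|\to0$.
\end{defi}

\begin{lema}\label{model}
Let $g=f\cdot f^\dagger$ be admissible, let $f_0$ be a local model of $f$, and let $g_0=f_0\cdot f_0^\dagger$. Then $\sigma(g_0)\subset\sigma(g)$, $\delta(g_0)\le\delta(g)$ and $\nu(g)\le\nu(g_0)$.
\end{lema}

\begin{proof}
Let $j_n(A)=\iota_nA\iota_n^\dagger$ and $r_n(A)=\iota_n^\dagger A\iota_n$. These maps are contractions, $r_nj_n$ is the identity, and $\|gj_n-j_ng_0\|\to0$. So each eigenvalue of $g_0$ is an approximate eigenvalue of $g$. Integrating the identity
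$$
(\lambda-g)^{-1}j_n-j_n(\lambda-g_0)^{-1}=(\lambda-g)^{-1}(gj_n-j_ng_0)(\lambda-g_0)^{-1}
$$
against $\log\lambda$ around $\sigma(g)$, we find that $r_n(\log g)j_n\to\log g_0$.

For a projection $q$ and $x\in\U_q\V$ we have $\U_q(x\circ a)=x\circ\U_qa$. Hence compression to $\U_q\V$ takes multiplication operators to multiplication operators and derivations to derivations. With $q=\iota_n\iota_n^\dagger$, this shows that $r_nDj_n\in\mathtt{str}(\B(E)_{sa})$ for all $D\in\str$, and so $\delta(g_0)\le\delta(g)$. Finally, $\nu(g)=\inf_{\|\xi\|=1}|\langle f\xi,\xi\rangle|^2$ and $\langle f\iota_n\xi,\iota_n\xi\rangle\to\langle f_0\xi,\xi\rangle$.
\end{proof}

\begin{rem}[Construction of local models]\label{ultra}
We use the device of Berberian \cite{ber}. Let $\h'$ be the ultrapower of $\h$ along a free ultrafilter on $\mathbb N$, and let $f'$ be the operator induced by $f$. An isometry $E\to\h'$ can be represented by a sequence of isometries $E\to\h$, so every local model of $f'$ is a local model of $f$. This applies in particular to the restrictions of $f'$ to finite dimensional invariant subspaces. For linear $f$ we have $\sigma(f')=\sigma(f)$, and each boundary point of $\sigma(f)$, being an approximate eigenvalue of $f$, is an eigenvalue of $f'$.

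If $E\subset\h$ is finite dimensional and invariant, then $(\h/E)'=\h'/E$. For linear $f$ we also have $\sigma(f)=\sigma(f|_E)\cup\sigma(f_{\h/E})$. Thus, after passing to an ultrapower, we can enlarge $E$ by an eigenvector of the quotient operator, for any prescribed boundary point of $\sigma(f_{\h/E})$. This step can be repeated.
\end{rem}

We can now state the result towards which this section has been working.

\begin{teo}\label{factor}
Let $\V$ be a JBW-factor of type I and let $g\in\GO$ be defective. Then $\delta(g)\ge\rho$, $\theta(g)\ge2\pi/3$ and $\nu(g)=0$.
\end{teo}

\begin{proof}
By Remark \ref{spin}, Proposition \ref{three} and Corollary \ref{threenu}, we may assume that $\V=\B(\h)_{sa}$ with $\dim\h\ge3$, and $g=f\cdot f^\dagger$. By these results and Lemma \ref{model}, we are done whenever we find a three dimensional local model $f_0$ with $g_0$ defective. Recall that $g_0$ is admissible for every local model.

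\smallskip

\textit{The complex case.} Suppose first that $f$ is antilinear. In an ultrapower $f^2$ has an eigenvector $\xi$, and $\xi,f\xi$ span an invariant subspace of dimension one or two. If the dimension is one, we repeat the argument in the quotient. We obtain an antilinear local model of dimension $d=2$ or $3$. Since $\mathsf{GL}_d(\C)$ is connected, $\det g_0$ has the sign of the determinant of entrywise conjugation on Hermitian matrices, which is $(-1)^{d(d-1)/2}=-1$. So $g_0$ has a negative eigenvalue, which is impossible.

Hence $f$ is linear. If $0$ were not in the convex hull of $\sigma(f)$, a unimodular multiple of $f$ would have its spectrum in $\{\re z>0\}$, and $g$ would not be defective. So $0$ is in the convex hull of two or three boundary points of $\sigma(f)$. Their eigenvectors in the ultrapower span a local model. Two points $\lambda,\mu$ would give $g_0$ the negative eigenvalue $\lambda\bar\mu$. So there are three, and $g_0$ is defective by ($\C$).

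\smallskip

\textit{The real case.} Since $g$ is defective, neither $\sigma(f)$ nor $\sigma(-f)$ lies in $\{\re z>0\}$. So there are boundary points $\lambda,\mu$ of $\sigma(f)$ with $\re\lambda\ge0\ge\re\mu$. They give invariant subspaces $E_\lambda,E_\mu$ of the ultrapower, of dimension one for a real eigenvalue and two otherwise. As $\lambda^2,\mu^2\in\sigma(g)$ by Lemma \ref{model}, both inequalities are strict. Let $f_0$ be the model on $E=E_\lambda\oplus E_\mu$. As $\lambda\mu\in\sigma(g_0)$, the numbers $\lambda,\mu$ are not both real. If $\dim E=3$, then $g_0$ is defective by ($\R$).

Suppose that $\dim E=4$. The traces of $f_0$ on $E_\lambda$ and $E_\mu$ have opposite signs, so $\langle f_0\xi,\xi\rangle$ takes both signs on the unit sphere, and $\nu(g_0)=0$. Let $\alpha=|\arg\lambda|$ and $\alpha'=|\arg(-\mu)|$, both in $(0,\pi/2)$. Changing the sign of $f$ if necessary, we assume that $\alpha\ge\alpha'$. The eigenvalues of $g_0$ have the arguments
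\begin{equation}\label{args}
0,\qquad\pm2\alpha,\qquad\pm2\alpha',\qquad\pm(\pi-\alpha)\pm\alpha'.
\end{equation}
So $\alpha>\alpha'$ by admissibility, and $\theta(g_0)\ge\max\{2\alpha,\pi-\alpha\}\ge2\pi/3$.

Let $Z$ be $0$ on $E_\lambda$ and $\log(-f_0)$ on $E_\mu$. Then $f_1=f_0e^{-Z}$ equals $f_0$ on $E_\lambda$ and $-1$ on $E_\mu$, and $g_1=f_1\cdot f_1^\dagger$ is admissible and commutes with $D_Z$. The imaginary parts of the eigenvalues of $\log g_1+D_Z$ are the numbers \eqref{args}, which lie in $(-\pi,\pi)$. Thus $\log g_0=\log g_1+D_Z$ and $\delta(g_0)=\delta(g_1)$. The restriction of $f_1$ to the sum of $E_\lambda$ and a line of $E_\mu$ is a three dimensional local model of $f_1$ that violates ($\R$). Hence $\delta(g_1)\ge\rho$, and Lemma \ref{model} gives the three assertions for $g$.

\smallskip

\textit{The quaternionic case.} Changing the sign of $f$ if necessary, we assume that the maximum and the minimum of $|\arg\lambda|$ on $\sigma(f)$ add up to at most $\pi$. Using Remark \ref{ultra} three times, we build invariant subspaces $E_1\subset E_2\subset E_3$ of dimensions $1,2,3$ in an iterated ultrapower. We choose the arguments $\varphi_j\in[0,\pi]$ of the successive eigenvalues $\lambda_j$ as follows:
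\begin{itemize}
\item $\varphi_1$ is the maximum of $|\arg\lambda|$ on $\sigma(f)$;
\item $\varphi_2$ is its maximum on the spectrum of the quotient by $E_1$;
\item $\varphi_3$ is its minimum on the spectrum of the quotient by $E_2$.
\end{itemize}
This is possible because the outermost spectral point on a ray is a boundary point. Then $\varphi_1\ge\varphi_2\ge\varphi_3$, and $\varphi_3$ is the minimum of $|\arg\lambda|$ on $\sigma(f)$. So $\varphi_1+\varphi_3\le\pi$.

Suppose that the model on $E_3$ does not give a defective element. By ($\mathbb H$) we get $\varphi_1+\varphi_2<\pi$, so $Z=\log f$ is defined. Since $g$ is defective, $\varphi_1\ge\pi/2$, and hence $\varphi_2<\pi/2\le\varphi_1$. Thus $\{\lambda_1,\bar\lambda_1\}$ is isolated in $\sigma(f)$, and the rest of $\sigma(f)$ lies in $\{|\arg z|\le\varphi_2\}$. The Riesz projection $P$ of $f$ for $\{\lambda_1,\bar\lambda_1\}$ has quaternionic rank one, because its ultrapower has range $E_1$. Let $Q=1-P$. Then $\V$ is the direct sum of the closed $D_Z$-invariant subspaces
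$$
P\V P^\dagger,\qquad Q\V Q^\dagger,\qquad\{PAQ^\dagger+QAP^\dagger:A\in\V\}\simeq P\V Q^\dagger.
$$
The first has real dimension one, so the spectrum of $D_Z$ on it is real. By Remark \ref{rosen}, applied to $ZP$ and $ZQ$, the imaginary parts of the spectrum on the other two are bounded by $2\varphi_2<\pi$ and $\varphi_1+\varphi_2<\pi$. Therefore $\log g=D_Z\in\str$, a contradiction.
\end{proof}

\section{The structure group and its exponential chart}\label{s3}

We return to an arbitrary unital JB-algebra $\V$. A logarithm can now leave the Lie algebra for a second reason: the element may permute the factors of the bidual. We study this first.

\subsection{Cycles of factors}

For $n\ge1$ let
$$
c_n=\frac\pi n\sum_{j=1}^{n-1}\frac1{\sin(\pi j/n)}.
$$
Then $c_1=0$, $c_2=\pi/2$, $c_3=\rho$ and $c_4=\pi(1+2\sqrt2)/4>\rho$. For $n\ge5$ we have $c_n\ge\pi(n-1)/n\ge4\pi/5>\rho$.

\begin{lema}\label{cycle}
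Let $W$ be the $\ell^\infty$-sum of JBW-factors $M_j$, indexed by $\mathbb Z$ or by $\mathbb Z/n\mathbb Z$. Let $g\in\mathtt{Str}(W)$ be admissible, with $gM_j=M_{j+1}$ for all $j$. Then the index set is finite, and:
\begin{enumerate}
\item $(-1)^{n-1}g^n$ preserves the positive cone of $W$;
\item $\theta(g)\ge\pi(n-1)/n$;
\item $\|\log g-D\|\ge c_n$ for every $D\in\B(W)$ that leaves each $M_j$ invariant.
\end{enumerate}
\end{lema}

\begin{proof}
Let $\zeta^n=1$, or let $\zeta$ be any number of modulus one in the infinite case. The operator that multiplies the complexification of $M_j$ by $\zeta^j$ conjugates $g$ to $\zeta g$, so $\zeta\sigma(g)=\sigma(g)$. Since $g$ is admissible, the index set is finite.

By Remark \ref{known}, each map $g:M_j\to M_{j+1}$ is an order isomorphism up to a sign. If $\varepsilon$ is the product of these signs, then $T=\varepsilon g^n$ preserves the cone. As for any positive operator on $W$, its spectral radius $r$ belongs to its spectrum. Indeed, for $|\lambda|>r$ and $-1\le x\le1$, the Neumann series shows that the real and imaginary parts of $(\lambda-T)^{-1}x$ lie between $\pm(|\lambda|-T)^{-1}1$. So if $r\notin\sigma(T)$, the resolvent would stay bounded as $|\lambda|$ decreases to $r$, which is impossible.

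Hence $\sigma(g)$ contains a solution of $\lambda^n=\varepsilon r$, and therefore all of them. None is negative, so $\varepsilon=(-1)^{n-1}$. Their arguments are
$$
\alpha_l=\pi(2l-n+1)/n,\qquad l=0,\dots,n-1.
$$
This proves (1) and (2).

The rays on which $\varepsilon\lambda^n<0$ are the rotations of the negative axis by the $n$-th roots of unity, so they miss $\sigma(g)$. Thus $T$ is admissible, and $\sigma(g)$ is covered by the open sectors $|\arg\lambda-\alpha_l|<\pi/n$. The operator $\log T$ leaves each $M_j$ invariant. So $h=g\,e^{-(\log T)/n}$ maps $M_j$ onto $M_{j+1}$, and $h^n=\varepsilon$. On the $l$-th sector,
$$
\lambda\,(\varepsilon\lambda^n)^{-1/n}=e^{i\alpha_l},\qquad \log\lambda-\tfrac1n\log(\varepsilon\lambda^n)=i\alpha_l .
$$
By finite Fourier inversion and the holomorphic functional calculus,
$$
\log g=\frac1n\log T+\sum_{j=0}^{n-1}a_jh^j,\qquad a_j=\frac1n\sum_{l=0}^{n-1}i\alpha_le^{-ij\alpha_l}.
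$$
Differentiating $\sum_le^{iu\alpha_l}=\sin(\pi u)/\sin(\pi u/n)$ at $u=-j$, we get $a_0=0$ and $a_j=(-1)^{j+1}\pi/(n\sin(\pi j/n))$ for $0<j<n$.

Take a nonzero $\phi\in W^*$ that vanishes on all the summands but one. The sequence $\|\phi h^j\|$ is periodic. Replacing $\phi$ by a multiple of the $\phi h^j$ of least norm, we may assume that $1=\|\phi\|\le\|\phi h^j\|$ for all $j$. The functionals $\phi\circ(\frac1n\log T-D),\ \phi h,\dots,\phi h^{n-1}$ are carried by different summands, so their norms add. Hence
$$
\|\log g-D\|\ge\sum_{j=1}^{n-1}|a_j|\,\|\phi h^j\|\ge c_n.\qedhere
$$
\end{proof}

\subsection{The gap theorem and the charts}

\begin{rem}[The atomic part of the bidual]\label{bidual}
The bidual $\V^{**}$ is a JBW-algebra. Let $\mathcal Z$ be the set of central supports of its minimal projections. For $z\in\mathcal Z$, the algebra $M_z=z\V^{**}$ is a factor of type I. A minimal projection $p$ defines a normal state by $\U_px=\phi_p(x)p$, and every pure state of $\V$ arises in this way \cite[Chapters 3 and 5]{as}. Hence $x\in\V$ is positive if and only if $z\circ x\ge0$ for all $z\in\mathcal Z$.

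If $g=S_p\U_vk\in\Str$, then $g^{**}=S_p\U_vk^{**}$ belongs to $\mathtt{Str}(\V^{**})$ and maps $M_z$ onto $M_{k^{**}z}$. If $D\in\str$, then $D^{**}\in\mathtt{str}(\V^{**})$. Since derivations vanish on central projections, $D^{**}$ leaves each $M_z$ invariant and restricts to an element of $\mathtt{str}(M_z)$.
\end{rem}

\begin{defi}[Repeated summands]
We say that $\V$ has a \textit{double} (resp. \textit{triple}) \textit{summand} if there are two (resp. three) nonzero, mutually orthogonal central projections $q_j\in\V$ such that the algebras $q_j\V$ are isomorphic.
\end{defi}

\begin{teo}\label{gap}
Let $\V$ be a unital JB-algebra. Let $g\in\Str$ satisfy $\sigma(g)\cap(-\infty,0]=\emptyset$, and suppose that $\log g\notin\str$. Then
$$
\dist(\log g,\str)\ge\frac\pi2,\qquad\theta(g)\ge\frac\pi2,\qquad\nu(g^{**})=0.
$$
If $g\in\GO$, or if $\V$ has no double summand, then
$$
\dist(\log g,\str)\ge\frac{4\pi}{3\sqrt3},\qquad\theta(g)\ge\frac{2\pi}3.
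$$
\end{teo}

\begin{proof}
Write $g=S_p\U_vk$. For an orbit $O$ of $k^{**}$ in $\mathcal Z$, let $W_O$ be the $\ell^\infty$-sum of the $M_z$ with $z\in O$. It is a direct summand of $\V^{**}$, and $g^{**}$ preserves it and its complement. So the restriction $g_O$ satisfies $\sigma(g_O)\subset\sigma(g^{**})=\sigma(g)$, and $\log g_O$ is the restriction of $(\log g)^{**}$. By Lemma \ref{cycle} every orbit is finite, and if $O$ is a single point then $g_O$ preserves the cone of $W_O$.

Suppose that all the orbits are points and that no $g_O$ is defective. Then for each $t\in\R$ the operator $(e^{t\log g})^{**}$ is positive on every $M_z$, and it preserves the complementary summand. By Remark \ref{bidual}, $e^{t\log g}$ is positive on $\V$ for all $t\in\R$. Hence $\log g\in\str$, contrary to the hypothesis. So one of the following cases occurs.

\smallskip

(A) \textit{Some orbit $O$ is a point and $g_O$ is defective.} By Remark \ref{bidual} we have $\delta(g)\ge\delta(g_O)$. Also $\theta(g)\ge\theta(g_O)$ and $\nu(g^{**})\le\nu(g_O)$. Theorem \ref{factor} then gives all the assertions.

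\smallskip

(B) \textit{Some orbit $O$ has length $n\ge2$.} A minimal projection of $W_O$ is sent to a different factor, so $\nu(g^{**})=0$. By Lemma \ref{cycle} and Remark \ref{bidual},
$$
\delta(g)\ge c_n,\qquad\theta(g)\ge\pi(n-1)/n.
$$
This gives the first pair of bounds, and also the second pair if $n\ge3$.

It remains to see that $n=2$ forces $g\notin\GO$ and the existence of a double summand. In this case $-g_O^2$ preserves the cone. So one element $z\in O$ satisfies $z\le p$, and the other satisfies $k^{**}z\le1-p$. In particular $p\ne1$ and $g\notin\GO$. The central projection $q=p\circ k^{-1}(1-p)$ of $\V$ dominates $z$, so it is nonzero. It is orthogonal to $k(q)\le1-p$, and $k$ is an isomorphism of $q\V$ onto $k(q)\V$.
\end{proof}

\begin{teo}\label{charts}
Let $\V$ be a unital JB-algebra and let $X\in\bv$.
\begin{enumerate}
\item If $e^X\in\Str$ and $\sigma(X)\subset\{|\im z|<\pi/2\}$, then $X\in\str$.
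\item Suppose that $\|X\|<4\pi/(3\sqrt3)$, or that $\sigma(X)\subset\{|\im z|<2\pi/3\}$. If $e^X\in\GO$, or if $e^X\in\Str$ and $\V$ has no double summand, then $X\in\str$. If $e^X\in\Aut$, then $X\in\der$.
\end{enumerate}
In particular,
\begin{align*}
\exp(B_{\pi/2}\cap\str)&=\exp(B_{\pi/2})\cap\Str,\\
\exp(B_{\rho}\cap\str)&=\exp(B_{\rho})\cap\GO,\\
\exp(B_{\rho}\cap\der)&=\exp(B_{\rho})\cap\Aut.
\end{align*}
\end{teo}

\begin{proof}
In each case $\sigma(X)\subset\{|\im z|<\pi\}$, so $g=e^X$ is admissible and $X=\log g$. We have $\delta(g)\le\|X\|$, and $\theta(g)$ is the maximum of $|\im z|$ on $\sigma(X)$. So $X\in\str$ by Theorem \ref{gap}. If $g\in\Aut$, then $g1=1$, hence $X1=0$ and $X\in\der$.
\end{proof}

The first part yields an exact criterion on the whole domain of the logarithm.

\begin{coro}
An admissible $g\in\Str$ has $\log g\in\str$ if and only if its principal square root belongs to $\Str$.
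\end{coro}

\begin{proof}
Necessity is clear. For sufficiency, apply Theorem \ref{charts}(1) to $X=\frac12\log g$.
\end{proof}

\begin{rem}[Algebras without a unit]
Let $A$ be any JB-algebra, and let $G$ be the group of bounded invertible operators that map its closed positive cone onto itself. If $e^X\in G$, then $e^{X^{**}}$ preserves the cone of the unital algebra $A^{**}$. If moreover $\|X\|<\rho$, Theorem \ref{charts} shows that the same is true of $e^{tX^{**}}$ for all $t$, so $e^{tX}\in G$. Thus \eqref{chart} holds for $G$ with $r=\rho$.
\end{rem}

\subsection{The distance between the components of $\Str$}

Every operator at distance less than $\|g^{-1}\|^{-1}$ from $g$ is invertible. We now show that two such balls, with centres in different components of $\Str$, never meet.

\begin{teo}\label{comp}
Let $g,h\in\Str$ satisfy
$$
\|g-h\|<\|g^{-1}\|^{-1}+\|h^{-1}\|^{-1}.
$$
Then $h^{-1}g$ is admissible and $\log(h^{-1}g)\in\str$. In particular, $g$ and $h$ lie in the same component of $\Str$.
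\end{teo}

\begin{proof}
Let $\gamma=h^{-1}g$, $a=\|g^{-1}\|^{-1}$, $b=\|h^{-1}\|^{-1}$ and $\eta=a+b-\|g-h\|>0$. Each point of the segment from $g$ to $h$ is at distance less than $a$ from $g$ or less than $b$ from $h$, so it is invertible. This says that $\gamma$ is admissible.

Let $p$ be a minimal projection of $\V^{**}$, let $\phi=\phi_p\in\V^*$, and let $\psi=\phi h^{-1}$. Then $\psi h=\phi$ and $\psi g=\phi\gamma$. Hence $a\|\psi\|\le\|\phi\gamma\|$ and $b\|\psi\|\le1\le\|\psi\|\|h\|$, and therefore
\begin{equation}\label{upper}
\|\phi-\phi\gamma\|\le\|\psi\|(a+b-\eta)\le1+\|\phi\gamma\|-\eta/\|h\|.
\end{equation}
For a central projection $q$ we have $\phi S_q=\pm\phi$, since $p$ is minimal. So by Remark \ref{known} the functional $\phi\gamma$ is positive or negative. If it were negative, evaluation at $1$ would give $\|\phi-\phi\gamma\|=1+\|\phi\gamma\|$, contradicting \eqref{upper}. So it is positive, and evaluation at the symmetry $2p-1\in\V^{**}$ gives
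$$
\|\phi-\phi\gamma\|\ge1+\|\phi\gamma\|-2\phi(\gamma^{**}p).
$$
Comparing with \eqref{upper}, we get $\|\U_p\gamma^{**}p\|=\phi(\gamma^{**}p)\ge\eta/(2\|h\|)$. This bound does not depend on $p$, so $\nu(\gamma^{**})>0$. By Theorem \ref{gap}, $\log\gamma\in\str$.
\end{proof}

\begin{coro}
If $g,h$ lie in different components of $\Str$, then
$$
\|g-h\|\ge\|g^{-1}\|^{-1}+\|h^{-1}\|^{-1},
$$
and any two distinct components contain a pair for which equality holds. If $k\in\Aut$ and $\|k-1\|<2$, then $\log k\in\der$.
\end{coro}

\begin{proof}
The inequality restates the theorem. The path $S_p\U_{v^u}k$, $u\in[0,1]$, shows that each component contains an isometry $S_pk$. For two isometries the right-hand side is $2$ and the left-hand side is at most $2$, so equality holds. For the last assertion take $g=k$ and $h=1$, and note that $(\log k)1=0$.
\end{proof}

The last assertion is the Jordan form of the theorem in \cite{kr}; the contribution of Theorem \ref{comp} is its extension to all of $\Str$.

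\section{Optimality, JBW-algebras and Hilbert space operators}\label{s4}

\subsection{The extremal elements}

\begin{defi}[Radius of the chart]
For $G=\Str$, $\GO$ or $\Aut$, let $r(G)$ be the supremum of the $r\in(0,\pi]$ for which \eqref{chart} holds.
\end{defi}

On $B_\pi$ the exponential is injective, with inverse $\log$. So for $r\le\pi$, equality \eqref{chart} holds if and only if no defective $g\in G$ has $\|\log g\|<r$. In particular $r(\Str)\le r(\GO)\le r(\Aut)$.

\begin{ejem}[A quarter turn]\label{quarter}
Suppose that $\V=W\oplus W\oplus W'$ with $W\ne0$; for instance, $\V=\R^2$. The map $g(x,y,w)=(-y,x,w)$ belongs to $\Str$, and
$$
(\log g)(x,y,w)=\tfrac\pi2(-y,x,0).
$$
This operator does not preserve the summands, so it is not in $\str$. Here $\|\log g\|=\theta(g)=\pi/2$. Together with Theorem \ref{charts}, this shows that $r(\Str)=\pi/2$ if $\V$ has a double summand, while $r(\Str)\ge\rho$ if it has none.
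\end{ejem}

\begin{ejem}[An automorphism of order three]\label{third}
Suppose that $k\in\Aut$ satisfies $k^3=1$ and permutes cyclically three nonzero orthogonal projections. Checking the three eigenvalues, we find
$$
\log k=\frac{2\pi}{3\sqrt3}\,(k-k^2).
$$
So $\|\log k\|\le\rho$ and $\theta(k)=2\pi/3$. The operator $\log k$ restricts to a nonzero map of the algebra $\R^3$ spanned by the projections, and this algebra has no nonzero derivations. Since $(\log k)1=0$, it follows that $k$ is defective. Hence $r(\GO)=r(\Aut)=\rho$.

Such a $k$ exists if $\V$ has a triple summand. It also exists if $\V$ contains a subalgebra isomorphic to $H_3(\R)$. To see this, let $q$ be the unit of the subalgebra, and let $s_1,s_2$ be the permutation matrices of $(1\,2)$ and $(2\,3)$, each with $1-q$ added. They are symmetries of $\V$, and $\U_{s_1}s_2=\U_{s_2}s_1$. The fundamental formula gives $\U_{s_1}\U_{s_2}\U_{s_1}=\U_{s_2}\U_{s_1}\U_{s_2}$. So $k=\U_{s_1}\U_{s_2}$ has order three, and it permutes the diagonal matrix units cyclically.
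\end{ejem}

Thus none of the constants in Theorems \ref{gap} and \ref{charts} can be increased.

\subsection{The radii of a JBW-algebra}

For JBW-algebras, and so for all Euclidean Jordan algebras, these two examples account for every obstruction.

\begin{teo}
Let $\V$ be a JBW-algebra.
\begin{enumerate}
\item If $\V$ is a direct sum of algebras of types $\mathrm I_1$ and $\mathrm I_2$ and has no triple summand, then $r(\GO)=r(\Aut)=\pi$. In every other case, $r(\GO)=r(\Aut)=4\pi/(3\sqrt3)$.
\item If $\V$ has a double summand, then $r(\Str)=\pi/2$. Otherwise $r(\Str)=r(\GO)$.
\end{enumerate}
\end{teo}

\begin{proof}
Suppose that $\V$ is not a sum of algebras of types $\mathrm I_1$ and $\mathrm I_2$. By the type decomposition and the halving lemma, it has three nonzero orthogonal projections that are pairwise exchanged by symmetries \cite[Sections 5.2 and 5.3]{hos}. They are the diagonal units of a copy of $H_3(\R)$ \cite[Section 2.8]{hos}. Both assertions then follow from the two examples.

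Now let $\V$ be such a sum. By the examples, it suffices to prove that a defective element of $\GO$ produces a triple summand, and that a defective element of $\Str$ produces a double summand.

Every $x\in\V$ satisfies $x^2=a\circ x+b$ for some central $a,b$, because the part of type $\mathrm I_2$ is a direct sum of algebras of bounded measurable functions with values in spin factors \cite{stacey}. For a character $\chi$ of the centre, let $J_\chi$ be the closed ideal generated by $\ker\chi$. Each element of $\V/J_\chi$ satisfies a real quadratic equation, so this quotient is $\R$, $\R^2$ or a spin factor; in particular it is reflexive. Each $z\in\mathcal Z$ defines a character $\chi_z$ of the centre, and $M_z$ is a summand of $(\V/J_{\chi_z})^{**}=\V/J_{\chi_z}$. Hence each $M_z$ is $\R$ or a spin factor, and the map $z\mapsto\chi_z$ is at most two-to-one.

Let $g=S_p\U_vk$ be defective. By Remark \ref{spin}, case (A) in the proof of Theorem \ref{gap} does not occur. So $k^{**}$ has an orbit of length $n\ge2$ in $\mathcal Z$, and the corresponding characters form a $k$-orbit of length $n$ or $n/2$.

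If $g\in\GO$, then $n$ is odd by Lemma \ref{cycle}(1), so this orbit of characters has length $n\ge3$. The spectrum of the centre is totally disconnected. Hence there is a nonzero central projection $q$ with $q,k(q),k^2(q)$ mutually orthogonal, and $\V$ has a triple summand.

For general $g$, the case $n=2$ gives a double summand by the proof of Theorem \ref{gap}. If $n\ge3$, then $k$ moves a character, so there is a nonzero central projection $q$ orthogonal to $k(q)$. Again $\V$ has a double summand.
\end{proof}

In particular we obtain the exact radius for the algebra studied in \cite[Section 4]{ll}.

\begin{coro}
Let $\V=\B(\h)_{sa}$, where $\h$ is a real, complex or quaternionic Hilbert space of dimension at least $3$. Then
$$
r(\Str)=r(\GO)=r(\Aut)=\frac{4\pi}{3\sqrt3}.
$$
An extremal element is $A\mapsto uAu^\dagger$, where the unitary $u$ permutes cyclically three orthonormal vectors and fixes their orthogonal complement.
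\end{coro}

\end{document}
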